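\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Ramanujan's septic theta function evaluation]{A short proof of Reb\'ak's completion of\\ Ramanujan's septic theta function identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan's lost notebook contains a formula for $\varphi(e^{-7\pi\sqrt7})$ in which three terms are left blank. Reb\'ak determined them from Son's septic theta function identities. We give a direct proof of Reb\'ak's theorem. Two applications of Liouville's theorem show that each of the three terms is an explicit multiple of the square of the next one, and this determines all three.
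\end{abstract}

\maketitle

\section{Introduction}

Following Ramanujan \cite[p.~36]{BerndtIII}, we write
\begin{equation*}
\varphi(q) := \sum_{n=-\infty}^{\infty} q^{n^2}, \qquad |q|<1.
\end{equation*}
For $0<q<1$, sorting the terms of $\varphi(q^{1/7})$ by the residue of $n$ modulo $7$ produces the series
\begin{equation}\label{def:uk}
u_k := \sum_{n=-\infty}^{\infty} q^{(7n+k)^2/7}, \qquad k\in\Z.
\end{equation}
They are positive, and they satisfy $u_{k+7}=u_{-k}=u_k$ and $u_0=\varphi(q^7)$. Hence
\begin{equation}\label{dissection}
\frac{\varphi(q^{1/7})}{\varphi(q^7)} = 1+u+v+w, \qquad\text{where}\quad
u:=\frac{2u_1}{u_0},\quad v:=\frac{2u_2}{u_0},\quad w:=\frac{2u_3}{u_0}.
\end{equation}

An entry of the lost notebook \cite[p.~206]{RamanujanLost}, \cite[p.~180]{AndrewsBerndtII} begins with \eqref{dissection} and expresses $u$, $v$, and $w$ through the roots of a cubic equation, whose coefficients involve $uvw$ and $\varphi^4(q)/\varphi^4(q^7)$. It ends with an unfinished example, which, once a misprint in the power of $7$ is corrected, reads
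\begin{equation}\label{blanks}
\varphi(e^{-7\pi\sqrt{7}}) = 7^{-3/4}\varphi(e^{-\pi\sqrt{7}})\big\{1 + (\quad)^{2/7} + (\quad)^{2/7} + (\quad)^{2/7}\big\}.
\end{equation}

The general identities of the entry were established by Son \cite{Son}, \cite[pp.~180--194]{AndrewsBerndtII}, and the blanks in \eqref{blanks} were filled by Reb\'ak \cite[Theorem~4.1]{Rebak}. Reb\'ak takes $q=e^{-\pi/\sqrt7}$ in Son's identities, uses the class invariant $G_7=2^{1/4}$ to find the cubic, and solves it by means of a Chebyshev polynomial. The roots must then be ordered. This is done with a further identity of Son for $u^7+v^7+w^7$, a monotonicity property of theta functions, a discriminant, and a trigonometric summation. The same proof is outlined by Berndt and Reb\'ak \cite[Section~7]{BerndtRebak}, and we know of no other. Analogues of the entry in degrees $3$ and $5$ are due to Berndt and Reb\'ak \cite{BerndtRebak2}, and in degree $9$ to Kim and Reb\'ak \cite{KimRebak}.

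We also start from \eqref{dissection} with $q=e^{-\pi/\sqrt7}$, but we use nothing else from the entry. Instead, we show directly that for this $q$,
\begin{equation}\label{cycle}
u=\Big(2v\cos\frac{2\pi}{7}\Big)^2,\qquad
v=\Big(2w\cos\frac{\pi}{7}\Big)^2,\qquad
w=\Big(2u\cos\frac{3\pi}{7}\Big)^2.
\end{equation}
Substituting these equations into one another gives the three terms, together with the exponent $2/7$. The proof of \eqref{cycle} compares a theta function at $\omega z$ and at $\bar\omega z$, where $\omega=(1+i\sqrt7)/2$. When $z$ is an integer multiple of $i/\sqrt7$, these two points differ by an integer, and the two values differ by a factor which is a seventh root of unity. This is the source of the cosines. No modular equation or class invariant is needed, and there is no cubic to solve and no root to choose. The argument is special to this value of $q$, and it does not reprove Son's identities for general $q$.

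The tools are classical. The normalization \eqref{def:Theta} is essentially the one used for Klein forms and Siegel functions \cite[Chapter~2]{KubertLang}. Multiplication by $\omega$ is a standard example of an endomorphism of degree $2$ of an elliptic curve \cite[Proposition~II.2.3.1]{Silverman}, and division values on this curve occur in Rajwade's work on $L$-functions \cite{Rajwade}. The two identities of Lemma~\ref{lemma:CM} are forms taken on this curve by Landen's transformation and by the linear relations among squares of theta functions \cite[Chapter~XXI]{WhittakerWatson}. We prove both of them.

Section~\ref{section:preliminaries} lists the textbook facts that we assume and contains two elementary lemmas. We prove \eqref{cycle} in Section~\ref{section:relations}, and we deduce Reb\'ak's theorem in Section~\ref{section:terms}.

\section{Preliminaries}\label{section:preliminaries}

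The transformation formula \cite[p.~43]{BerndtIII} will be used once, in the form
\begin{equation}\label{transform}
\varphi(e^{-\pi/t})=\sqrt{t}\,\varphi(e^{-\pi t}),\qquad t>0.
\end{equation}
For $\im\tau>0$, let $\Lambda_\tau:=\Z+\Z\tau$, and consider Jacobi's entire functions
\begin{equation*}
\theta_1(\pi z\mid\tau):=-i\sum_{n=-\infty}^{\infty}(-1)^ne^{\pi i\tau(n+1/2)^2+(2n+1)\pi iz},\qquad
\theta_3(\pi z\mid\tau):=\sum_{n=-\infty}^{\infty}e^{\pi i\tau n^2+2n\pi iz}.
\end{equation*}
We need only the following properties \cite[pp.~463--466]{WhittakerWatson}, in which $\varepsilon_1:=-1$ and $\varepsilon_3:=1$. The shifts $z\mapsto z+1$ and $z\mapsto z+\tau$ multiply $\theta_j(\pi z\mid\tau)$ by $\varepsilon_j$ and by $\varepsilon_je^{-\pi i\tau-2\pi iz}$, respectively. The function $\theta_1$ is odd. All zeros are simple, and they are the points $z\in\Lambda_\tau$ for $\theta_1$, and the points $z\in\frac12(1+\tau)+\Lambda_\tau$ for $\theta_3$.

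For $j=1,3$, put
\begin{equation}\label{def:Theta}
\Theta_j(z\mid\tau):=\exp\bigg(\frac{\pi(z^2-|z|^2)}{2\im\tau}\bigg)\,\theta_j(\pi z\mid\tau).
\end{equation}

\begin{lemma}\label{lemma:shift}
If $\lambda\in\Lambda_\tau$, then
\begin{equation*}
\Theta_j(z+\lambda\mid\tau)=\pm\exp\bigg(\frac{\pi i\im(\bar\lambda z)}{\im\tau}\bigg)\,\Theta_j(z\mid\tau).
\end{equation*}
The sign does not depend on $z$, and for $\lambda=1$ it is $\varepsilon_j$. In particular, $|\Theta_j(z\mid\tau)|$ is $\Lambda_\tau$-periodic.
\end{lemma}

\begin{proof}
Let $y=\im z$ and $t=\im\tau$. The exponent in \eqref{def:Theta} equals $\pi izy/t$. Under $z\mapsto z+1$ it increases by $\pi iy/t$, which settles $\lambda=1$. Under $z\mapsto z+\tau$ it increases by $\pi i(z+\tau+\tau y/t)$. Adding $-\pi i\tau-2\pi iz$ leaves $\pi i(\tau y-zt)/t=\pi i\im(\bar\tau z)/t$, which settles $\lambda=\tau$. Finally, $\im(\bar\lambda\mu)/t$ is an integer for all $\lambda,\mu\in\Lambda_\tau$, so the lattice points for which the formula holds form a group.
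\end{proof}

From now on,
\begin{equation*}
\omega:=\frac{1+i\sqrt7}{2},\qquad\text{so that}\qquad \omega+\bar\omega=1,\quad \omega\bar\omega=2,\quad \omega^2=\omega-2.
\end{equation*}

\begin{lemma}\label{lemma:trig}
For an integer $k$ prime to $7$, let $\eta_k:=e^{8\pi ik^2/7}$ and $d_k:=|\bar\omega^2-\omega^2\eta_k^2|$. Then $d_k>0$ and
\begin{equation*}
\frac{d_k}{d_{4k}}=4\cos^2\frac{2\pi k^2}{7}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\eta=\eta_k=e^{it}$ with $t=8\pi k^2/7$. Since $4k^2\equiv1$, $2$, or $4\pmod 7$, the number $g:=\eta+\eta^2+\eta^4$ is the Gauss period $e^{2\pi i/7}+e^{4\pi i/7}+e^{8\pi i/7}$. From $g+\bar g=-1$, $g\bar g=2$, and $\im g>0$, we get $g=\omega-1$. Therefore
\begin{equation*}
\omega^2\eta=(g-1)\eta=\eta^3-\eta+(\eta^2+\eta^5).
\end{equation*}
The last bracket is real, and so
\begin{equation*}
d_k=2\,|\im(\omega^2\eta)|=2\,|\sin3t-\sin t|=4\,|\sin t\cos2t|>0.
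\end{equation*}
Replacing $k$ by $4k$ doubles $t$ modulo $2\pi$. Hence $d_k/d_{4k}=|\cos2t|/|2\cos t\cos4t|$. This equals $4\cos^22t=4\cos^2(2\pi k^2/7)$, because
\begin{equation}\label{cosines}
8\cos t\cos2t\cos4t=\frac{\sin8t}{\sin t}=1.
\end{equation}
The lemma is proved.
\end{proof}

\section{The quadratic relations}\label{section:relations}

The lattice $\Lambda:=\Lambda_\omega=\Z+\Z\omega=\Z+\Z\bar\omega$ is a ring. We work with the two functions
\begin{equation*}
T(z):=\Theta_1(z\mid\omega)\qquad\text{and}\qquad U(z):=\Theta_3(z\mid i\sqrt7).
\end{equation*}

\begin{lemma}\label{lemma:CM}
There is a constant $\kappa$ such that, for every complex $z$,
\begin{align}
U(0)\,T(\omega z)\,T(\bar\omega z)&=2\,T^2(z)\,U(2z),\label{product}\\
\bar\omega^2\,T^2(\omega z)-\omega^2\,T^2(\bar\omega z)&=\kappa\,T^4(z).\label{squares}
\end{align}
\end{lemma}

The value of $\kappa$ will not be needed.

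\begin{proof}
By \eqref{def:Theta} and $|\omega|^2=2$, each of the four functions
\begin{equation*}
T(\omega z),\qquad T(\bar\omega z),\qquad T^2(z),\qquad U(2z)
\end{equation*}
is $e^{-2\pi|z|^2/\sqrt7}$ times an entire function. If $\lambda\in\Lambda$, then $\omega\lambda$ and $\bar\omega\lambda$ lie in $\Lambda$, and $2\lambda$ lies in $\Lambda_{i\sqrt7}=\Z+2\omega\Z$. So, by Lemma~\ref{lemma:shift}, the shift $z\mapsto z+\lambda$ multiplies each of the four by $\pm\exp(4\pi i\im(\bar\lambda z)/\sqrt7)$. Thus the quotient of any two of them is meromorphic, and it is $\Lambda$-periodic up to sign.

The zeros of $T(\omega z)$ and of $T(\bar\omega z)$ are simple, and they form the sets
\begin{equation*}
\tfrac{\bar\omega}{2}\Lambda=\Lambda\cup\big(\tfrac{\bar\omega}{2}+\Lambda\big)
\qquad\text{and}\qquad
\tfrac{\omega}{2}\Lambda=\Lambda\cup\big(\tfrac{\omega}{2}+\Lambda\big),
\end{equation*}
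respectively. The zeros of $U(2z)$ are simple, and they form the set
\begin{equation*}
\tfrac12(\omega+\Z+2\omega\Z)=\big(\tfrac{\omega}{2}+\Lambda\big)\cup\big(\tfrac{\bar\omega}{2}+\Lambda\big).
\end{equation*}
Hence $T(\omega z)T(\bar\omega z)/\big(T^2(z)U(2z)\big)$ is entire. Its absolute value is $\Lambda$-periodic, so it is constant by Liouville's theorem. As $z\to0$, we have $T(z)\sim\rho z$ with $\rho\neq0$. The constant is therefore $\omega\bar\omega/U(0)$, which proves \eqref{product}.

The meromorphic functions $\bar\omega T(\omega z)/T^2(z)$ and $\omega T(\bar\omega z)/T^2(z)$ have no poles outside $\Lambda$. They are odd, so both have the form $2/(\rho z)+O(z)$ near $0$. The difference of their squares is thus $\Lambda$-periodic and has no poles at all. By Liouville's theorem it is constant, which proves \eqref{squares}.
\end{proof}

We now evaluate these two identities at the multiples of $i/\sqrt7$.

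\begin{lemma}\label{lemma:cycle}
Let $q=e^{-\pi/\sqrt7}$, and put $x_k:=2u_k/u_0$, with $u_k$ as in \eqref{def:uk}. If $k$ is prime to $7$, then
\begin{equation*}
x_k=\Big(2x_{2k}\cos\frac{2\pi k^2}{7}\Big)^2.
\end{equation*}
\end{lemma}

Since $x_1=x_6=u$, $x_2=v$, and $x_3=x_4=w$, the cases $k=1,2,3$ are the equations \eqref{cycle}.

\begin{proof}
Let $z_k:=ik/\sqrt7$ and $s_k:=|T(z_k)|^2$. For every integer $k$, definition \eqref{def:Theta} gives
\begin{equation*}
U(z_k)=\sum_{n=-\infty}^{\infty}e^{-\pi\sqrt7\,(n+k/7)^2}=u_k.
\end{equation*}
The point $z_k$ lies in $\Lambda$ exactly when $7$ divides $k$. Hence $s_k$ depends only on $k$ modulo $7$, and $s_k>0$ for $k$ prime to $7$, which we now assume.

Since $\omega z_k=-k/2+ik/(2\sqrt7)$, we see that
\begin{equation*}
z_{4k}=\omega z_k+k\omega\qquad\text{and}\qquad \bar\omega z_k=\omega z_k+k.
\end{equation*}
By Lemma~\ref{lemma:shift}, the first equation gives $|T(\omega z_k)|^2=s_{4k}$. The second, with $k$ applications of $T(z+1)=-e^{2\pi i\im z/\sqrt7}\,T(z)$, gives
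\begin{equation*}
T(\bar\omega z_k)=(-1)^ke^{\pi ik^2/7}\,T(\omega z_k)=\eta_k\,T(\omega z_k).
\end{equation*}
Taking absolute values in \eqref{product} and \eqref{squares} at $z=z_k$, we therefore obtain
\begin{equation*}
x_{2k}=\frac{s_{4k}}{s_k}\qquad\text{and}\qquad d_k=|\kappa|\,\frac{s_k^2}{s_{4k}}.
\end{equation*}
In particular, $\kappa\neq0$, since $d_k>0$. With $4k$ in place of $k$, the same equations read
\begin{equation*}
x_{k}=\frac{s_{2k}}{s_{4k}}\qquad\text{and}\qquad d_{4k}=|\kappa|\,\frac{s_{4k}^2}{s_{2k}}.
\end{equation*}
Consequently,
\begin{equation*}
\frac{x_k}{x_{2k}^2}=\frac{s_k^2\,s_{2k}}{s_{4k}^3}=\frac{d_k}{d_{4k}},
\end{equation*}
and Lemma~\ref{lemma:trig} finishes the proof.
\end{proof}

\section{The three terms}\label{section:terms}

We can now fill the blanks in \eqref{blanks}.

\begin{theorem}[Reb\'ak {\cite[Theorem~4.1]{Rebak}}]\label{thm:main}
The following evaluation holds:
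\begin{equation*}
\varphi(e^{-7\pi\sqrt{7}}) = 7^{-3/4}\varphi(e^{-\pi\sqrt{7}})\Bigg\{1 + \bigg(\frac{\cos\frac{\pi}{7}}{2\cos^2\frac{2\pi}{7}}\bigg)^{2/7} + \bigg(\frac{\cos\frac{2\pi}{7}}{2\cos^2\frac{3\pi}{7}}\bigg)^{2/7} + \bigg(\frac{\cos\frac{3\pi}{7}}{2\cos^2\frac{\pi}{7}}\bigg)^{2/7}\Bigg\}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $q=e^{-\pi/\sqrt7}$. By \eqref{transform} with $t=7\sqrt7$, we have $\varphi(q^{1/7})=7^{3/4}\varphi(e^{-7\pi\sqrt7})$. Thus \eqref{dissection} becomes
\begin{equation}\label{reduction}
\varphi(e^{-7\pi\sqrt7})=7^{-3/4}\varphi(e^{-\pi\sqrt7})\{1+u+v+w\}.
\end{equation}
Put $a:=2\cos(\pi/7)$, $b:=2\cos(2\pi/7)$, and $c:=2\cos(3\pi/7)$. Then $abc=1$, by \eqref{cosines} with $t=8\pi/7$. Lemma~\ref{lemma:cycle} says that
\begin{equation}\label{abc}
u=b^2v^2,\qquad v=a^2w^2,\qquad w=c^2u^2.
\end{equation}
Substitution gives $u=b^2a^4c^8u^8$, $v=a^2c^4b^8v^8$, and $w=c^2b^4a^8w^8$. Since $u$, $v$, and $w$ are positive and $abc=1$, it follows that
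\begin{equation*}
u=\Big(\frac{b}{c^2}\Big)^{2/7},\qquad v=\Big(\frac{a}{b^2}\Big)^{2/7},\qquad w=\Big(\frac{c}{a^2}\Big)^{2/7}.
\end{equation*}
With these values, \eqref{reduction} is the stated formula.
\end{proof}

The intermediate values found in \cite{Rebak} can also be read off from \eqref{abc}. The product of the three equations gives $uvw=1$, and then $(u^3v,\,v^3w,\,w^3u)=(c^{-2},b^{-2},a^{-2})$. These are the roots of Ramanujan's cubic, in the order that Reb\'ak determined.

\begin{thebibliography}{99}

\bibitem{AndrewsBerndtII}
G.~E. Andrews and B.~C. Berndt.
\newblock {\em Ramanujan's Lost Notebook, Part II}.
\newblock Springer, New York, 2009.

\bibitem{BerndtIII}
B.~C. Berndt.
\newblock {\em Ramanujan's Notebooks, Part III}.
\newblock Springer-Verlag, New York, 1991.

\bibitem{BerndtRebak}
B.~C. Berndt and \"O.~Reb\'ak.
\newblock Explicit values for Ramanujan's theta function $\varphi(q)$.
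\newblock {\em Hardy-Ramanujan J.}, 44:41--50, 2021.

\bibitem{BerndtRebak2}
B.~C. Berndt and \"O.~Reb\'ak.
\newblock Cubic and quintic analogues of Ramanujan's septic theta function identity.
\newblock arXiv:2312.15513.

\bibitem{KimRebak}
S.~Kim and \"O.~Reb\'ak.
\newblock Ninth degree analogue of Ramanujan's septic theta function identity.
\newblock arXiv:2506.01181.

\bibitem{KubertLang}
D.~S. Kubert and S.~Lang.
\newblock {\em Modular Units}.
\newblock Springer-Verlag, New York, 1981.

\bibitem{Rajwade}
A.~R. Rajwade.
\newblock The Diophantine equation $y^2=x(x^2+21Dx+112D^2)$ and the conjectures of Birch and Swinnerton-Dyer.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 24:286--295, 1977.

\bibitem{RamanujanLost}
S.~Ramanujan.
\newblock {\em The Lost Notebook and Other Unpublished Papers}.
\newblock Narosa, New Delhi, 1988.

\bibitem{Rebak}
\"O.~Reb\'ak.
\newblock The three missing terms in Ramanujan's septic theta function identity.
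\newblock arXiv:2112.11884.

\bibitem{Silverman}
J.~H. Silverman.
\newblock {\em Advanced Topics in the Arithmetic of Elliptic Curves}.
\newblock Springer-Verlag, New York, 1994.

\bibitem{Son}
S.~H. Son.
\newblock Septic theta function identities in Ramanujan's lost notebook.
\newblock {\em Acta Arith.}, 98(4):361--374, 2001.

\bibitem{WhittakerWatson}
E.~T. Whittaker and G.~N. Watson.
\newblock {\em A Course of Modern Analysis}.
\newblock 4th ed., Cambridge University Press, Cambridge, 1950.

\end{thebibliography}

\end{document}
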